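# A short proof of the characterization of unit mixed interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joos and, independently, Shuchat, Shull, Trenk and West characterized the twin-free graphs that can be represented by open, closed and half-open unit intervals. We give a short, self-contained proof. We start from an integer representation on as few points as possible, lengthen certain intervals by one unit, and break ties. The construction takes linear time.

## 1. The theorem

Graphs are finite and nonempty. A *representation* of a graph assigns a bounded real interval to each vertex so that distinct vertices are adjacent exactly when their intervals meet. Each end of an interval may be open or closed. An *interval graph* is a graph with a representation by closed intervals.

A representation is *unit* if all its intervals have length 1. It is *strict* if one interval contains another only when the two have the same endpoints. A graph is *twin-free* if no two vertices have the same closed neighbourhood. In a representation of such a graph, all intervals are distinct.

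For $k\ge0$, let $H_k$ consist of a path $v\,a_0a_1\cdots a_k$ and further vertices $c_0,\dots,c_k$. Here $c_0$ is joined to $a_0$, and $c_j$ is joined to $a_{j-1}$ and $a_j$ for $j\ge1$. The family $\mathcal F$ consists of the following graphs, for all $k,n\ge0$.

- $K_{2,3}^*$: two adjacent vertices, both joined to three independent vertices.
- $Y_k$: add to $H_k$ two nonadjacent vertices $x,y$, both joined to $a_k$.
- $B_k$: add to $H_k$ a triangle $xyz$, with $x,y,z$ all joined to $a_k$.
- $A_k$: add to $H_k$ a path $xyz$, with $x,y,z$ all joined to $a_k$, and the edge $zc_k$.
- $T_{k,n}$: add to $H_k$ a disjoint copy of $H_n$, with primed labels, and the edges $a_ka_n'$, $a_kc_n'$, $c_ka_n'$.

This is exactly the family in [8]. The graphs $Y_0,B_0,A_0,T_{0,0}$ are called $K_{1,4},B,A,K_{2,4}^*$ there. For $k,n\ge1$, the graphs $B_k,A_k,Y_k,T_{k,0},T_{k,n}$ form Families 1–5, respectively.

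**Theorem** ([8, Theorem 9]; see also [4]). *For a twin-free interval graph $G$, the following are equivalent.*

1. *$G$ has a unit representation.*
2. *$G$ has a strict representation.*
3. *$G$ has no induced subgraph in $\mathcal F$.*

### Previous work

Roberts [7] characterized the graphs of closed unit intervals, and Rautenbach and Szwarcfiter [6] those of open and closed unit intervals. Dourado, Le, Protti, Rautenbach and Szwarcfiter [3] allowed all four types. They proved a version of (1)⇔(2) and settled the diamond-free case.

I know of two proofs of the general characterization. In both, the difficulty is to construct a representation from (3).

- Joos [4] takes a closed representation with the fewest containments. He analyses and modifies it in some ten claims, and relies on [3] to pass to unit intervals.
- Shuchat, Shull, Trenk and West [8] remove containments by successive sweeps, in quadratic time. Their proof is a long simultaneous induction that controls how each sweep interacts with the earlier ones.

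Later work [5, 10] builds on these results and also uses quadratic-time constructions.

### What is new

The theorem is known, and the contribution is its proof. Both earlier proofs begin by making all endpoints distinct. We do the opposite and make every endpoint both a left and a right endpoint. In this model, each end that must be opened has to move by exactly one unit, and no two such moves collide. All the moves can therefore be made at once, and there are no sweeps to track.

Section 2 proves (3)⇒(2) in this way, using each of the five kinds of forbidden graph exactly once. Section 3 proves (2)⇒(1). Section 4 derives (1)⇒(3) from one packing observation. These sections use no outside result. Section 5 notes that the construction of Section 2 takes linear time.

Several ingredients are borrowed. The idea that a nested pair of intervals forces a chain of half-open intervals comes from [3, 4, 8]. The integer model is standard (see [9]). The tie-breaking amount $1/(\text{length}+3)$ is from [8], where it is applied at the start. Section 3 uses the classical conjugation of a fixed-point-free increasing homeomorphism to a translation, in place of the procedure of Bogart and West [1].

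## 2. Proof of (3)⇒(2)

Let $G$ satisfy (3). Represent it by closed intervals $[l(u),r(u)]$ with endpoints in $\{1,\dots,m\}$, with $m$ as small as possible. One-point intervals are allowed. We identify vertices with these intervals and say that $u$ *starts* at $l(u)$ and *ends* at $r(u)$.

> **(E)** At each of $1,\dots,m$, some vertex starts and some vertex ends.

Indeed, some vertex ends at $m$. If none ended at some $i<m$, we could merge the points $i$ and $i+1$ without changing the graph. The argument for starts is symmetric.

### Pairs and ladders

Define *right pairs* recursively: $(a,c)$ is a right pair if $r(c)<r(a)$ and either

- **(i)** $l(a)<l(c)$, or
- **(ii)** $l(a)=l(c)=r(\bar a)$ for some right pair $(\bar a,\bar c)$.

*Left pairs* are the mirror image: $(a,c)$ is a left pair if $l(a)<l(c)$ and either (i) $r(c)<r(a)$, or (ii) $r(a)=r(c)=l(\bar a)$ for some left pair $(\bar a,\bar c)$. In every pair, $c\subset a$. Each statement below also holds with left and right exchanged.

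A right pair $(a,c)$ arises from a sequence of right pairs $(a_0,c_0),\dots,(a_k,c_k)=(a,c)$. The first has type (i), and each later one comes from its predecessor by (ii). Use (E) to add a vertex $v$ ending at $l(a_0)$, and call the result a *ladder* of $(a,c)$.

> **(L)** The ladder induces $H_k$, and all its vertices other than $a$ and $c$ end at or before $l(a)$.

This is clear for $k=0$. It follows in general by induction: $a_{j+1}$ and $c_{j+1}$ start at $r(a_j)$, and every earlier ladder vertex except $a_j$ ends before that point.

**Lemma 1.** *Let $(a,c)$ be a right pair. At most two vertices start in $(r(c),r(a)]$, and if two do, they are adjacent. If the pair has type (ii), then only $a$ and $c$ start at $l(a)$.*

*Proof.* By (L), a vertex starting in $(r(c),r(a)]$ has $a$ as its only neighbour in the ladder. Two nonadjacent such vertices give an induced $Y_k$, and three pairwise adjacent ones give an induced $B_k$. For the last statement, apply the first to $(\bar a,\bar c)$. ∎

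Say that a right pair $(a,c)$ and a left pair $(a',c')$ *collide at $p$* if
$$r(c)=l(a')=p\qquad\text{and}\qquad r(a)=l(c')=p+1.$$

**Lemma 2.** *If $(a,c)$ and $(a',c')$ collide, then $a=a'$.*

*Proof.* Suppose $a'\ne a$. Also $a'\ne c$, since $a'$ contains $p+1$. If $l(a)=p$, then $l(c)=p$, so $(a,c)$ has type (ii) and $a'$ is a third vertex starting at $l(a)$. This contradicts Lemma 1. Hence $l(a)<p$, and symmetrically $r(a')>p+1$.

By (L), a ladder of $(a,c)$ lies in $[1,p+1]$, and only $a$ and $c$ reach $p$. Likewise a ladder of $(a',c')$ lies in $[p,m]$, and only $a'$ and $c'$ reach $p+1$. So the ladders share no vertex, and the edges between them are exactly $aa'$, $ac'$ and $ca'$. They induce some $T_{k,n}$, a contradiction. ∎

**Lemma 3.** *Every right pair $(a,c)$ satisfies $r(a)=r(c)+1$.*

*Proof.* We use induction on the index $k$ of a ladder, for right and left pairs together. Put $q=r(c)$ and suppose $r(a)\ge q+2$. By (E), choose $x$ starting at $q+2$, $y$ starting at $q+1$, and $z$ ending at $q+1$.

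By Lemma 1, $x$ and $y$ are adjacent. Since $z$ misses $x$, the same lemma gives $l(z)\le q$. Thus $x\,y\,z\,c$ is an induced path of neighbours of $a$. If $l(z)>l(a)$, then by (L) the ladder and $x,y,z$ induce $A_k$. So $l(z)\le l(a)$.

If $k=0$, then $a$ and $z$ both meet the three independent vertices $v,c,y$. This gives an induced $K_{2,3}^*$.

If $k\ge1$, then Lemma 1 gives $l(z)<l(a)=l(c)$, so $(z,c)$ is a left pair of type (i). The induction hypothesis applies to it and to $(a_{k-1},c_{k-1})$. Since $l(c)=r(a_{k-1})$, these two pairs collide. Lemma 2 gives $z=a_{k-1}$, which is impossible because $r(a_{k-1})\le q<r(z)$. ∎

**Lemma 4.** *No right pair collides with a left pair.*

*Proof.* Suppose $(a,c)$ and $(a',c')$ collide at $p$, with $p$ as large as possible. By Lemma 2, $a=a'=[p,p+1]$, and so $c'=[p+1,p+1]$. The left pair $(a',c')$ therefore has type (ii). It comes from a left pair $(a'',c'')$ with $l(a'')=p+1<l(c'')\le r(a'')$.

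Now $a''$ and $c'$ both start at $r(a)$, and $a''$ ends later, so $(a'',c')$ is a right pair. By Lemma 3 it collides with $(a'',c'')$ at $p+1$, contradicting the choice of $p$. ∎

### Opening the ends

Obtain an interval $J(u)$ from each $[l(u),r(u)]$ by applying both of the following rules.

- If $u$ is the second member of a right pair, replace its right end by an **open** end at $r(u)+1$.
- If $u$ is the second member of a left pair, replace its left end by an **open** end at $l(u)-1$.

The intervals only grow, and none gains an integer point. A new intersection would thus require two intervals to grow into the same gap $(p,p+1)$ from opposite sides. By Lemma 3 that would be a collision, which Lemma 4 excludes. So **$J$ represents $G$**. Write $L(u)$ and $R(u)$ for the endpoints of $J(u)$.

**Lemma 5.** *Suppose $L(w)\le L(u)$ and $R(u)<R(w)$. Then $L(w)=L(u)$, the left end of $J(u)$ is closed, and no interval of $J$ has an open right end at $L(u)$.*

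*Proof.* We first find a vertex $a$ with $J(w)\subseteq[l(a),r(a)]$. If $w$ was not changed, take $a=w$. Otherwise there is a pair $(a,w)$, by symmetry a right pair. If it has type (i), the inclusion is immediate. If it has type (ii), then by Lemma 3 the preceding vertex $\bar c$ grew into the gap $(l(w)-1,l(w))$ from the left. So $w$ did not grow leftwards, and the inclusion again holds.

We now have
$$l(a)\le L(w)\le L(u)\le l(u),\qquad r(u)\le R(u)<R(w)\le r(a).$$
If $(a,u)$ were a right pair, Lemma 3 would give $R(u)=r(a)$. So both (i) and (ii) fail for $(a,u)$.

Since (i) fails, the first chain consists of equalities. In particular $L(u)=l(u)$, so this end is closed. Since (ii) fails, $l(u)\ne r(\bar a)$ for every right pair $(\bar a,\bar c)$. By Lemma 3, open right ends occur only at such points $r(\bar a)$. ∎

### Breaking ties

Call a representation *monotone* if, for any two intervals, the first has a smaller left endpoint exactly when it has a smaller right endpoint. A monotone representation is strict.

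Put $\delta(u)=1/(R(u)-L(u)+3)\le 1/3$. Make the following moves simultaneously, for all $u$.

- If $J(u)$ has the same left endpoint as a longer interval, move its left end left by $\delta(u)$.
- If $J(u)$ has the same right endpoint as a longer interval, move its right end right by $\delta(u)$.

*The graph is unchanged.* Intervals only grow, so consider disjoint $J(u)$ and $J(w)$, with $J(u)$ on the left. If $R(u)<L(w)$, the gap is at least 1 and does not close. If $R(u)=L(w)$, one of these two ends is open. By Lemma 5 and its mirror image, neither of them moves.

*The result is monotone.* Intervals with the same two endpoints move alike. If $L(u)\ne L(w)$ and $R(u)\ne R(w)$, the left and right endpoints are in the same order by Lemma 5, and the moves are too small to change this. If $L(u)=L(w)$ and $R(u)<R(w)$, the left end of $J(u)$ moves by $\delta(u)>\delta(w)$. Afterwards $u$ has both the smaller left endpoint and the smaller right endpoint. The remaining case is symmetric.

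This proves (2). ∎

## 3. Proof of (2)⇒(1)

Take a strict representation of $G$. Set aside the isolated vertices, which can be given distant unit intervals at the end. The remaining intervals have positive length, since by strictness a one-point interval can meet only an identical interval.

First we make the representation monotone. By strictness, the only obstacle is two intervals of different lengths with the same left endpoint or the same right endpoint. At that endpoint the longer must be open and the shorter closed. In every such tie, move the end of the longer interval inwards by the same small $\varepsilon$. Only open ends move, so no intersection is lost, and every tie is broken in the right direction.

Now let $(L_i,R_i)$ be the distinct pairs of endpoints, with $L_1<\dots<L_s$ and $R_1<\dots<R_s$. Define $f:\mathbb R\to\mathbb R$ by $f(L_i)=R_i$, interpolating linearly and using slope 1 outside $[L_1,L_s]$. Then $f$ is an increasing bijection with $f(t)-t\ge\min_i(R_i-L_i)>0$. Hence the intervals $[f^j(0),f^{j+1}(0))$, for $j\in\mathbb Z$, partition $\mathbb R$. Put
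$$\varphi(f^j(t))=j+\frac{t}{f(0)}\qquad(j\in\mathbb Z,\ 0\le t<f(0)).$$
This is an increasing bijection of $\mathbb R$ satisfying $\varphi(f(t))=\varphi(t)+1$. Applying $\varphi$ to the intervals preserves the graph and makes every length equal to 1. ∎

## 4. Proof of (1)⇒(3)

Fix a unit representation of $G$, and identify the vertices with their intervals, which are distinct.

**Lemma 6.** *Let $P$ be a path on $N$ vertices, and let $S$ be an independent set of $N+2$ vertices, each with a neighbour in $P$. After a translation, $P$ consists of $[0,1],\dots,[N-1,N]$, and the left endpoints in $S$ are $-1,0,\dots,N$. The first interval of $S$ contains $0$ and the last contains $N$.*

*Proof.* The union of $P$ is an interval of length at most $N$. It meets the first and last intervals of $S$, which have $N$ disjoint unit intervals between them. So, after translation, the union is $[0,N]$ and $S$ is as stated. The $N$ intervals of $P$ cover $[0,N]$, so their left endpoints are $0,\dots,N-1$. They are all closed because $P$ is connected and covers $0$ and $N$. ∎

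Suppose $G$ contains an induced member of $\mathcal F$.

**The graph $K_{2,3}^*$.** By Lemma 6 with $N=1$, each of the two vertices of degree four is the closure of the middle one of the three independent intervals. So these two intervals are equal, a contradiction.

**The graphs $T_{k,n}$.** Take $P=a_0\cdots a_ka_n'\cdots a_0'$, and let $S$ consist of the other vertices of $T_{k,n}$. Then $a_k$ and $a_n'$ are $[j-1,j]$ and $[j,j+1]$ in some order, for some $j$. Each of $c_k,c_n'$ meets both, so each contains $j$. But $c_k$ and $c_n'$ are nonadjacent.

**The graphs $Y_k,B_k,A_k$.** Take $P=a_0\cdots a_k$, $N=k+1$ and $S_0=\{v,c_0,\dots,c_k\}$. Lemma 6 applies to both $S_0\cup\{x\}$ and $S_0\cup\{y\}$. So $x$ and $y$ have the same left endpoint $t$, namely the one number in $\{-1,\dots,N\}$ not used by $S_0$.

Suppose $0\le t<N$. Then $0$ and $N$ lie in members of $S_0$, and each of $1,\dots,N-1$ lies in a member of $P$ other than $a_k$. Both $x$ and $y$ miss all these vertices, so both equal $(t,t+1)$, a contradiction.

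After a reflection, then, $t=N$, and $x,y$ are $[N,N+1)$ and $[N,N+1]$ in some order.

- In $Y_k$, this is impossible because $x$ and $y$ are nonadjacent.
- In $B_k$, the same argument makes $z$ equal to one of these two intervals, a contradiction.
- In $A_k$, the interval $z$ meets $y$ but not $x$, so it contains $N+1$. It therefore misses its neighbour $c_k\subset(-\infty,N)$, a contradiction.

This proves (3) and completes the proof of the theorem. ∎

## 5. Running time

**Corollary.** *If a twin-free interval graph $G=(V,E)$ satisfies (3), a strict representation can be computed in $O(|V|+|E|)$ time.*

The bound in [8] for the same task is $O(|V|^2)$.

*Proof.* Booth and Lueker [2] order the maximal cliques of an interval graph, in linear time, so that those containing any given vertex are consecutive. Assign to each vertex its range of clique indices. This model has $m\le|V|$. It satisfies (E) because no maximal clique contains another, and (E) is the only consequence of minimality used in Section 2.

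For each $i$, compute the largest right endpoint among the vertices starting at $i$, and among those starting before $i$. Scan $i=1,\dots,m$, with all points initially unmarked. A vertex $c$ starting at $i$ is the second member of a right pair exactly when a vertex that ends later either starts before $i$, or starts at $i$ with $i$ marked. In that case mark $r(c)+1$. By Lemma 3, the marks are precisely the points $r(\bar a)$ of rule (ii).

A mirror scan handles the left pairs, giving $J$. To break ties, record the greatest length at each left endpoint and at each right endpoint. These steps take $O(|V|)$ time. ∎

## References

1. K. P. Bogart and D. B. West, A short proof that "proper = unit", *Discrete Math.* 201 (1999), 21–23.
2. K. S. Booth and G. S. Lueker, Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms, *J. Comput. Syst. Sci.* 13 (1976), 335–379.
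3. M. C. Dourado, V. B. Le, F. Protti, D. Rautenbach and J. L. Szwarcfiter, Mixed unit interval graphs, *Discrete Math.* 312 (2012), 3357–3363.
4. F. Joos, A characterization of mixed unit interval graphs, *J. Graph Theory* 79 (2015); arXiv:1312.0729.
5. J. Kratochvíl, T. Masařík and J. Novotná, U-bubble model for mixed unit interval graphs and its applications: the MaxCut problem revisited, MFCS 2020; arXiv:2002.08311.
6. D. Rautenbach and J. L. Szwarcfiter, Unit interval graphs of open and closed intervals, *J. Graph Theory* 72 (2013), 418–429.
7. F. S. Roberts, Indifference graphs, in *Proof Techniques in Graph Theory* (F. Harary, ed.), Academic Press, 1969, 139–146.
8. A. Shuchat, R. Shull, A. N. Trenk and L. C. West, Unit mixed interval graphs, arXiv:1405.4247 (2014).
9. A. Shuchat, R. Shull and A. N. Trenk, Unit interval orders of open and closed intervals, arXiv:1501.06430 (2015).
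10. A. Talon and J. Kratochvíl, Completion of the mixed unit interval graphs hierarchy, *J. Graph Theory* 87 (2018); arXiv:1412.0540.
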